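\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case}{Case}

\newcommand{\cf}{\mathsf{cf}}
\newcommand{\seq}[1]{\left\langle #1\right\rangle}

\title{Weakly reflecting graph properties in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Jo\'o showed that in L. Soukup's framework for decomposing uncountable graphs by elementary submodels, well-reflection can be relaxed to weak reflection, provided that the graph has size at most $\aleph_2$ or an approachability principle holds. He asked whether ZFC alone suffices. We prove that it does: every graph in a weakly reflecting class can be partitioned into countable members of the class. It is even enough to assume the reflection along those chains of submodels that contain their own initial segments. We derive this from a necessary and sufficient condition, in the style of Aharoni, Nash-Williams and Shelah, for a graph to have a partition into countable members of an arbitrary class. We also determine exactly when a stationary set of exceptions can be allowed in weak reflection.
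\end{abstract}
\maketitle

\section{Introduction}
Many theorems about uncountable graphs are reduced to their countable case by cutting the graph along a chain of elementary submodels. Soukup \cite{soukup} isolated a condition that makes this reduction automatic. A class $\Phi$ of graphs\footnote{We identify a graph with its edge set.} is well-reflecting if $G\cap M$ and $G\setminus M$ belong to $\Phi$ whenever $M$ is a sufficiently elementary submodel with $|M|\subseteq M$ and $G\in\Phi\cap M$. He proved that each graph in such a class has a partition into countable members of the class \cite[Theorem 5.4]{soukup}. Hence a property $\Psi$ that is preserved by disjoint unions holds throughout $\Phi$ once it holds for the countable members.

In harder problems, such as the existence of transversals \cite{ans} or the infinite version of Menger's theorem \cite{ab}, much less can be verified directly. This led Jo\'o \cite{joo} to the notion of a weakly reflecting class. Here $G\cap M\in\Phi$ is required only for countable $M$, and $G\setminus M_\alpha\in\Phi$ only for club many terms of each chain of submodels (Definition \ref{def: reflecting}). His theorem \cite[Theorem 3.3]{joo} concerns a weakly reflecting $\Phi$ and a well-reflecting $\Psi\subseteq\Phi$ that is closed under disjoint unions and contains the countable members of $\Phi$. It says that the two classes have the same members of size at most $\aleph_2$, and that $\Phi=\Psi$ if, for every uncountable regular $\kappa$, the approachability ideal $I[\kappa^+]$ contains a stationary set of ordinals of cofinality $\kappa$. Relative to large cardinals, this assumption can fail already for $\kappa=\aleph_1$, by a theorem of Mitchell \cite{mitchell}. Jo\'o asked whether $\Phi=\Psi$ is provable in ZFC \cite[Question 4.1]{joo}.

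We answer this question affirmatively and weaken the remaining hypotheses as well (Theorem \ref{thm: main}). The class $\Psi$ need not be well-reflecting or included in $\Phi$. Moreover, the condition on $G\setminus M_\alpha$ is needed only for those chains in which $\seq{M_\beta:\beta\le\alpha}\in M_{\alpha+1}$ for all $\alpha$. It follows that Soukup's partition theorem holds for all weakly reflecting classes, and that weak reflection and well-reflection are equivalent for classes closed under disjoint unions.

These results come from a criterion that involves no reflection hypothesis (Theorem \ref{thm: criterion}). For an arbitrary class $\Psi$, a graph has a partition into countable members of $\Psi$ if and only if it is not $\kappa$-obstructed for any regular $\kappa$. The obstructions are defined by recursion on $\kappa$. They are modelled on the obstructions to transversals of Aharoni, Nash-Williams and Shelah \cite{ans} and are related to Shelah's $\lambda$-sets \cite{shelahinc}. Finally, we show that the clubs in the definition of weak reflection are needed. For instance, allowing any one stationary set of exceptions at any one successor cardinal leads to a counterexample in ZFC (Theorem \ref{thm: sharp}).

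Approachability is used in \cite{joo} to pass from an uncountable regular $\lambda$ to $\lambda^+$. We use instead that every chain of length $\lambda^+$ has stationarily many terms that are internally club in the sense of Foreman and Todorcevic \cite{ft}. The argument for this (Lemma \ref{lem: IC}) is taken from Zhang \cite[proof of Theorem 3]{zhang}, where it appears for $\lambda=\aleph_1$ in the proof of a polarized partition relation. We then transfer the reflection hypothesis to the chains obtained in this way (Lemma \ref{lem: transfer}). Successors of singular cardinals and weakly inaccessible cardinals are handled together, by running the proof of Shelah's singular compactness theorem \cite{shelahsing, hodges, shelahrev} inside a submodel.

Section \ref{sec: notation} collects notation and standard facts. In Section \ref{sec: main} we prove the criterion and the main theorem, and Section \ref{sec: sharp} deals with exceptional sets.

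\section{Notation and basic facts}\label{sec: notation}
\subsection{Set theory}
We work in ZFC. The letters $\kappa,\lambda,\mu,\nu$ denote infinite cardinals, and $[X]^{\le\lambda}$ is the set of subsets of $X$ of size at most $\lambda$. Images and preimages are written as $f[X]$ and $f^{-1}[X]$. Finite sets count as countable. A graph is a set of unordered pairs. A class of graphs is \emph{closed under disjoint unions} if it contains the union of every (possibly empty) set of pairwise disjoint members.

Let $\kappa$ be uncountable and regular. A \emph{$\kappa$-filtration} of $X$ is a $\subseteq$-increasing sequence $\seq{X_\alpha:\alpha<\kappa}$ of sets of size less than $\kappa$ with union $X$ that is continuous, i.e.\ $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$ for limit $\alpha$. The usual closure argument gives the following.

\begin{fact}\label{fact: filtration}
Any two $\kappa$-filtrations of $X$ agree on a club of $\kappa$. If $\mathcal P$ is a partition of $X$ into countable sets, then club many terms of any $\kappa$-filtration of $X$ are unions of members of $\mathcal P$.
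\end{fact}

\subsection{Elementary submodels of the universe}
Let $\Sigma$ be a finite set of formulas, always taken to be closed under subformulas. A \emph{$\Sigma$-model} is an infinite set $M$ with $|M|\subseteq M$ such that the formulas in $\Sigma$ are absolute between $(M,\in)$ and the universe. If the classes under discussion are defined from parameters, then $M$ is also required to contain these. We say \emph{model} when $\Sigma$ is clear.

As in \cite{soukup}, we assume that $\Sigma$ is large enough, meaning that it contains the finitely many formulas whose absoluteness is used. In particular, a model contains its finite subsets and is closed under operations such as difference, function application and cardinality.

\begin{fact}[{\cite[Claim 3.7]{soukup}}]\label{fact: subset}
If $M$ is a model, $X\in M$ and $|X|\le|M|$, then $X\subseteq M$.
\end{fact}

For an uncountable regular $\kappa$, a \emph{$\kappa$-chain} is a $\subseteq$-increasing, continuous sequence $\seq{M_\alpha:\alpha<\kappa}$ of models of size less than $\kappa$ with $M_\alpha\in M_{\alpha+1}$ for all $\alpha$. It is \emph{approaching} if moreover $\seq{M_\beta:\beta\le\alpha}\in M_{\alpha+1}$ for all $\alpha$.

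\begin{fact}\label{fact: chains}
Let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}
\item For every set $x$ there is an approaching $\kappa$-chain whose first term contains $x$.
\item Every $\kappa$-chain $\seq{M_\alpha:\alpha<\kappa}$ satisfies $\alpha\subseteq M_\alpha$ for all $\alpha<\kappa$, and its union is a model of size $\kappa$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) By the Reflection Principle, take a large $\theta$ with $\cf(\theta)\ge\kappa$ such that $\Sigma$ is absolute for $V_\theta$. Start with a countable $M_0\prec V_\theta$ containing $x$ and the parameters, and take unions at limits. Let $M_{\alpha+1}\prec V_\theta$ have size $|\alpha|+\aleph_0$ and include $M_\alpha\cup\{\alpha,M_\alpha,\seq{M_\beta:\beta\le\alpha}\}$.

(2) The least ordinal outside $M_\alpha$ is an element of $M_{\alpha+1}$. Thus these ordinals increase strictly with $\alpha$, which gives $\alpha\subseteq M_\alpha$. So the union has size $\kappa$ and includes $\kappa$. The absoluteness of $\Sigma$ follows from the Tarski--Vaught test.
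\end{proof}

\section{The main result}\label{sec: main}
\subsection{Preparations}
\begin{definition}[\cite{soukup, joo}]\label{def: reflecting}
A class $\Phi$ of graphs is \emph{well-reflecting} if, for some $\Sigma$, we have $G\cap M,G\setminus M\in\Phi$ for all models $M$ and all $G\in\Phi\cap M$. It is \emph{weakly reflecting} if, for some $\Sigma$,
\begin{itemize}
\item $G\cap M\in\Phi$ for all countable models $M$ and all $G\in\Phi\cap M$, and
\item for every uncountable regular $\kappa$, every $\kappa$-chain $\seq{M_\alpha:\alpha<\kappa}$ and every $G\in\Phi\cap M_0$, there is a club $C\subseteq\kappa$ with $G\setminus M_\alpha\in\Phi$ for all $\alpha\in C$.
\end{itemize}
\end{definition}

These conditions, like the hypotheses of the next theorem, remain true when $\Sigma$ is enlarged. Hence nothing is lost by taking $\Sigma$ large enough.

\begin{theorem}\label{thm: main}
Let $\Phi$ and $\Psi$ be classes of graphs and suppose that, for some $\Sigma$:
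\begin{enumerate}[label=(\Roman*)]
\item\label{main: union} $\Psi$ is closed under disjoint unions;
\item\label{main: in} $G\cap M\in\Psi$ for all countable models $M$ and all $G\in\Phi\cap M$;
\item\label{main: out} for every uncountable regular $\kappa$, every approaching $\kappa$-chain $\seq{M_\alpha:\alpha<\kappa}$ and every $G\in\Phi\cap M_0$, we have $G\setminus M_\alpha\in\Phi$ for club many $\alpha<\kappa$.
\end{enumerate}
Then $\Phi\subseteq\Psi$.
\end{theorem}

For a class $\Psi$ of graphs, a \emph{$\Psi$-partition} is a partition into countable members of $\Psi$. We write $\Psi^*$ for the class of graphs that have a $\Psi$-partition. This class is closed under disjoint unions.

\begin{observation}\label{obs: star}
If $M$ is a model and $G\in\Psi^*\cap M$, then $G\cap M,G\setminus M\in\Psi^*$.
\end{observation}
\begin{proof}
By elementarity, $G$ has a $\Psi$-partition $\mathcal P\in M$. A member of $\mathcal P$ that meets $M$ is an element of $M$, and hence a subset of $M$ by Fact \ref{fact: subset}. So both graphs are unions of members of $\mathcal P$.
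\end{proof}

The second part of the following corollary answers Jo\'o's question.

\begin{corollary}\label{cor: main}
Let $\Phi$ be a weakly reflecting class of graphs.
\begin{enumerate}
\item Every graph in $\Phi$ can be partitioned into countable members of $\Phi$.
\item If $\Psi\subseteq\Phi$ is closed under disjoint unions and contains the countable members of $\Phi$, then $\Phi=\Psi$.
\item If $\Phi$ is closed under disjoint unions, then it is well-reflecting.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm: main}, applied to $\Phi$ and $\Phi^*$, gives (1), and (2) follows from (1). In (3) we have $\Phi=\Phi^*$, so Observation \ref{obs: star} applies.
\end{proof}

We turn to the criterion behind Theorem \ref{thm: main}. Fix a class $\Psi$ and a large enough $\Sigma$.

\begin{definition}\label{def: obstructed}
A graph $G$ is \emph{$\aleph_0$-obstructed} if $G\cap M\notin\Psi^*$ for some countable $\Sigma$-model $M$ containing $G$. For an uncountable regular $\kappa$, it is \emph{$\kappa$-obstructed} if there is an approaching $\kappa$-chain $\seq{M_\alpha:\alpha<\kappa}$ of $\Sigma$-models with $G\in M_0$ such that
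\[
\{\alpha<\kappa: G\setminus M_\alpha\text{ is $\lambda$-obstructed for some regular }\lambda<\kappa\}
\]
is stationary in $\kappa$.
\end{definition}

For a given $G$ the definition refers only to subgraphs of $G$, so it is an ordinary transfinite recursion on $\kappa$.

\begin{theorem}\label{thm: criterion}
Let $\Psi$ be any class of graphs and let $\Sigma$ be large enough. A graph $G$ can be partitioned into countable members of $\Psi$ if and only if $G$ is not $\kappa$-obstructed for any regular $\kappa\le|G|+\aleph_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main} from Theorem \ref{thm: criterion}]
By \ref{main: in}, no member of $\Phi$ is $\aleph_0$-obstructed. By \ref{main: out} and induction on $\kappa$, no member of $\Phi$ is $\kappa$-obstructed for any regular $\kappa$. Therefore $\Phi\subseteq\Psi^*$, and $\Psi^*\subseteq\Psi$ by \ref{main: union}.
\end{proof}

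The next observation gives the ``only if'' part of Theorem \ref{thm: criterion} and explains the bound on $\kappa$.

\begin{observation}\label{obs: easy}
If $G$ is $\kappa$-obstructed, then $G\notin\Psi^*$ and $\kappa\le|G|+\aleph_0$.
\end{observation}
\begin{proof}
The first statement follows from Observation \ref{obs: star} by induction on $\kappa$. Suppose that $\kappa>|G|+\aleph_0$ and $\seq{M_\alpha:\alpha<\kappa}$ is a $\kappa$-chain with $G\in M_0$. By Facts \ref{fact: subset} and \ref{fact: chains}, $G\setminus M_\alpha=\varnothing\in\Psi^*$ for all $\alpha\ge|G|$. So this chain does not witness that $G$ is $\kappa$-obstructed.
\end{proof}

In the rest of this section we prove the ``if'' part. The word ``obstructed'' continues to refer to $\Sigma$, so it is expressed by a fixed formula. We choose a large enough finite $\Sigma'\supseteq\Sigma$, whose formulas may mention obstructions. \emph{From now until the end of the section, models and chains are understood with respect to $\Sigma'$.} In particular, all of our models are $\Sigma$-models.

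\begin{definition}
Let $\kappa$ be an uncountable regular cardinal. A graph is \emph{$\kappa$-good} if it is the disjoint union of graphs $A$ and $B$, where $A$ is not $\lambda$-obstructed for any regular $\lambda<\kappa$ and $B\in\Psi^*$.
\end{definition}

\begin{observation}\label{obs: good}
Let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}[label=(\alph*)]
\item\label{good: basic} A $\kappa$-good graph is $\lambda$-good for all uncountable regular $\lambda\le\kappa$, and its disjoint union with a member of $\Psi^*$ is $\kappa$-good.
\item\label{good: in} If $G$ is $\aleph_1$-good and $M$ is a countable model with $G\in M$, then $G\cap M\in\Psi^*$.
\item\label{good: out} If $G$ is $\kappa^+$-good and $\seq{M_\alpha:\alpha<\kappa}$ is an approaching $\kappa$-chain with $G,\kappa\in M_0$, then $G\setminus M_\alpha$ is $\kappa$-good for club many $\alpha$.
\end{enumerate}
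\end{observation}
\begin{proof}
Part \ref{good: basic} is immediate. In \ref{good: in}, the choice of $\Sigma'$ lets us find witnesses $A,B$ to the goodness of $G$ in $M$. Then $A\cap M\in\Psi^*$ because $A$ is not $\aleph_0$-obstructed, and $B\cap M\in\Psi^*$ by Observation \ref{obs: star}. In \ref{good: out}, we take witnesses $A,B\in M_0$. Since $A$ is not $\kappa$-obstructed, for club many $\alpha$ the graph $A\setminus M_\alpha$ is not $\lambda$-obstructed for any regular $\lambda<\kappa$. Furthermore, $B\setminus M_\alpha\in\Psi^*$ for all $\alpha$.
\end{proof}

\subsection{Finding stationarily many internally club models}
The proof of the following lemma is the one given for $\lambda=\aleph_1$ in \cite[proof of Theorem 3 and Claim 4]{zhang}.

\begin{lemma}\label{lem: IC}
Let $\lambda$ be an uncountable regular cardinal and let $\seq{M_\alpha:\alpha<\lambda^+}$ be a $\lambda^+$-chain. Then $M_\delta$ is the union of a $\lambda$-chain for stationarily many $\delta<\lambda^+$.
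\end{lemma}
\begin{proof}
Let $M:=\bigcup_{\alpha<\lambda^+}M_\alpha$, let $C\subseteq\lambda^+$ be a club and let $\theta$ be a large regular cardinal. As in Fact \ref{fact: chains}, build an increasing, continuous sequence $\seq{N_\xi:\xi<\lambda}$ of elementary submodels of $(H(\theta),\in)$ with $N_\xi\in N_{\xi+1}$, $\xi\subseteq N_\xi$ and $|N_\xi|=|\xi|+\aleph_0$. We put into $N_0$ the given chain, $M$, $C$, $\lambda$ and the parameters of $\Psi$.

Let $N:=\bigcup_{\xi<\lambda}N_\xi$. Since $|N|=\lambda\subseteq N$, every element of $N$ of size at most $\lambda$ is a subset of $N$. Hence $\delta:=N\cap\lambda^+$ is a limit ordinal with $\lambda<\delta<\lambda^+$. By elementarity $C$ is unbounded in $\delta$, so $\delta\in C$. Moreover,
\[
N\cap M=M_\delta.
\]
Indeed, if $x\in N\cap M$, then the least $\alpha$ with $x\in M_\alpha$ is in $N$, and so it is below $\delta$. Conversely, for $\alpha<\delta$ we have $M_\alpha\in N$ and hence $M_\alpha\subseteq N$.

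Thus the sets $K_\xi:=N_\xi\cap M$ form a $\lambda$-filtration of $M_\delta$. As $M\in N_\xi$, the Tarski--Vaught test gives $K_\xi\prec M$. Also $|K_\xi|\subseteq|N_\xi|\subseteq N_\xi\cap\lambda\subseteq K_\xi$. Therefore each $K_\xi$ is a model, and it remains to pass to an $\in$-increasing subsequence.

We have $K_\xi\in N$ for every $\xi$, because $N_\xi,M\in N$. On the other hand, $M_\delta$ is an element of $M$ of size $\lambda$, so $M$ contains a bijection $f\colon\lambda\to M_\delta$. Then $f[\xi]\in M$ for all $\xi<\lambda$. By Fact \ref{fact: filtration}, there is a club $D\subseteq\lambda$ on which $K_\xi=f[\xi]$. For $\xi\in D$ we obtain $K_\xi\in N\cap M=M_\delta$, so there is an $h(\xi)<\lambda$ with $K_\xi\in K_{h(\xi)}$. The set
\[
\{\xi\in D: h(\zeta)\le\xi\text{ for all }\zeta\in D\cap\xi\}
\]
is a club of $\lambda$, and the corresponding subsequence of $\seq{K_\xi:\xi<\lambda}$ is a $\lambda$-chain with union $M_\delta$.
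\end{proof}

\subsection{Models of singular size}
The two lemmas of this subsection adapt the combinatorial proof of Shelah's singular compactness theorem \cite{hodges, shelahrev}.

\begin{definition}
A \emph{$\lambda$-extension family} for a graph $H$ is a set $\mathcal F\subseteq[H]^{\le\lambda}$ with $\varnothing\in\mathcal F$ such that for all $X\in\mathcal F$ and $Z\in[H]^{\le\lambda}$ there is a $Y\in\mathcal F$ with $X\cup Z\subseteq Y$ and $Y\setminus X\in\Psi^*$.
\end{definition}

If $H$ has a $\lambda$-extension family, then the union of all of them is again one. We denote it by $\mathcal F_\lambda(H)$.

\begin{lemma}\label{lem: game}
Let $\seq{M_\alpha:\alpha<\lambda^+}$ be a $\lambda^+$-chain with union $M$, and let $H\in M$ be a graph with $H\cap M\in\Psi^*$. Then $H$ has a $\lambda$-extension family.
\end{lemma}
\begin{proof}
Consider the following game, starting from $X_0:=\varnothing$. In round $n<\omega$, Player I picks $Z_n\in[H]^{\le\lambda}$, and Player II has to pick $X_{n+1}\in[H]^{\le\lambda}$ with $X_n\cup Z_n\subseteq X_{n+1}$ and $X_{n+1}\setminus X_n\in\Psi^*$. Player II wins if she can move in every round. If she has a winning strategy, then the sets $X_n$ occurring in the plays that follow it form a $\lambda$-extension family. The game is open for Player I, and open games are determined \cite{gs}. So it suffices to show that Player I has no winning strategy.

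Suppose that he has one. Since $H,\lambda\in M$, he has a winning strategy $\sigma\in M$. Fix a $\Psi$-partition $\mathcal P$ of $H\cap M$ and a club $C\subseteq\lambda^+$ such that $H\cap M_\alpha$ is a union of members of $\mathcal P$ for every $\alpha\in C$. Let Player II use only the sets $H\cap M_\alpha$ with $\alpha\in C$, all of which are elements of $M$. If she has done so before round $n$, then $Z_n=\sigma(X_0,\dots,X_n)\in M$. Hence $Z_n\subseteq M$ by Fact \ref{fact: subset}, and $X_n\cup Z_n\subseteq M_\alpha$ for some $\alpha\in C$. Now $X_{n+1}:=H\cap M_\alpha$ is a legal move, because $X_{n+1}\setminus X_n$ is a union of members of $\mathcal P$. Thus she defeats $\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem: singular}
Let $K$ be a model of singular size $\mu$ such that $K=\bigcup_{n<\omega}K_n$ for some sets $K_n\in K$. If a graph $H\in K$ has a $\lambda$-extension family for every infinite $\lambda<\mu$, then $H\cap K\in\Psi^*$.
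\end{lemma}
\begin{proof}
We first choose a closed unbounded $\Lambda\subseteq\mu$ of order type $\cf(\mu)$, consisting of cardinals that are at least $\cf(\mu)$, together with elements $\varnothing=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ of $K$ whose union is $\Lambda$. If $\cf(\mu)=\omega$, take any such $\Lambda$ and let $\Lambda_n$ consist of its first $n$ elements. Then $\Lambda_n\in K$ because $\mu\subseteq K$. If $\cf(\mu)>\omega$, then $|K_n|=\mu$ for some $n$, so $\mu\in K$. In this case take $\Lambda\in K$ and let $\Lambda_n:=\Lambda$ for $n\ge1$. For each $n$ we also fix a bijection $g_n\in K$ from $H\cap K_n$ onto its cardinality, which is at most $\mu$.

By recursion on $n$ we choose sequences
\[
s_n=\seq{(X^\lambda_n,\mathcal P^\lambda_n,f^\lambda_n):\lambda\in\Lambda_n}\in K,
\]
where $X^\lambda_n\in\mathcal F_\lambda(H)$, $\mathcal P^\lambda_n$ is a $\Psi$-partition of $X^\lambda_n$, and $f^\lambda_n\colon X^\lambda_n\to\lambda$ is injective. For $\lambda\in\Lambda\setminus\Lambda_n$ all three objects are understood to be empty. We start with the empty sequence $s_0$. Given $s_n$ and $\lambda\in\Lambda_{n+1}$, let $Z^\lambda_n$ be the union of the following sets:
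\begin{enumerate}[label=(\roman*)]
\item\label{sing: cover} $g_m^{-1}[\lambda]$ for $m\le n$;
\item\label{sing: cont} $(f^\nu_n)^{-1}[\lambda]$ for $\nu\in\Lambda_n$;
\item\label{sing: parts} the members of $\mathcal P^\nu_n$ that meet $X^\lambda_n$, for $\nu\in\Lambda_n$.
\end{enumerate}
We have $|\Lambda_n|\le\lambda$, and for each $\nu$ at most $\lambda$ members of $\mathcal P^\nu_n$ meet $X^\lambda_n$. Hence $|Z^\lambda_n|\le\lambda$. By the defining property of extension families, there is a sequence $s_{n+1}$ of the required form with
\[
X^\lambda_n\cup Z^\lambda_n\subseteq X^\lambda_{n+1}\quad\text{and}\quad\mathcal P^\lambda_n\subseteq\mathcal P^\lambda_{n+1}\qquad(\lambda\in\Lambda_{n+1}).
\]
Its existence is expressed by a single formula, independent of $n$, whose parameters $H$, $s_n$, $\Lambda_{n+1}$ and $\seq{g_m:m\le n}$ lie in $K$. So we can choose $s_{n+1}\in K$.

For $\lambda\in\Lambda$, the set $\mathcal P^\lambda:=\bigcup_n\mathcal P^\lambda_n$ is a $\Psi$-partition of $X^\lambda:=\bigcup_nX^\lambda_n$. Since $\lambda,s_n\in K$, we have $X^\lambda_n\in K$, and hence $X^\lambda_n\subseteq K$ by Fact \ref{fact: subset}. Together with \ref{sing: cover}, this gives $\bigcup_{\lambda\in\Lambda}X^\lambda=H\cap K$.

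The sequence $\seq{X^\lambda:\lambda\in\Lambda}$ is increasing: for $\nu<\lambda$ in $\Lambda$, \ref{sing: cont} yields $X^\nu_n\subseteq X^\lambda_{n+1}$ for all large $n$. It is also continuous. Indeed, let $\nu\in\Lambda$ be a limit point of $\Lambda$ and let $e\in X^\nu_n$. Then $\cf(\mu)>\omega$, so $\Lambda_{n+1}=\Lambda$. For any $\lambda\in\Lambda$ with $f^\nu_n(e)<\lambda<\nu$, \ref{sing: cont} gives $e\in X^\lambda_{n+1}$.

Consequently, $H\cap K$ is the disjoint union of $X^{\min\Lambda}\in\Psi^*$ and the sets $X^\nu\setminus X^\lambda$, where $\lambda<\nu$ are consecutive elements of $\Lambda$. By \ref{sing: parts}, every member of $\mathcal P^\nu$ that meets $X^\lambda$ is included in $X^\lambda$. So $X^\nu\setminus X^\lambda$ is a union of members of $\mathcal P^\nu$, and therefore $H\cap K\in\Psi^*$.
\end{proof}

\subsection{The existence of partitions}
We prove the following statement by induction on $\kappa$. It is important that the chain in it need not be approaching.

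\begin{proposition}\label{prop: main}
Let $\kappa$ be an uncountable regular cardinal and let $\seq{M_\alpha:\alpha<\kappa}$ be a $\kappa$-chain with union $M$. Suppose that $G\in M$ is $\kappa$-good and that $G\setminus M_\alpha$ is $\kappa$-good for club many $\alpha$. Then $G\cap M\in\Psi^*$.
\end{proposition}

Observation \ref{obs: good}\ref{good: out} supplies the club in this statement only for approaching chains, and Lemma \ref{lem: IC} does not promise such a chain. The second part of the next lemma bridges this gap.

\begin{lemma}\label{lem: transfer}
Assume that Proposition \ref{prop: main} holds for the uncountable regular cardinal $\lambda$, and let $H$ be a $\lambda^+$-good graph.
\begin{enumerate}
\item If $N$ is the union of an approaching $\lambda$-chain whose first term contains $H$ and $\lambda$, then $H\cap N\in\Psi^*$.
\item If $K$ is the union of an arbitrary $\lambda$-chain, $H\in K$ and $H\setminus K$ is also $\lambda^+$-good, then $H\cap K\in\Psi^*$.
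\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Observation \ref{obs: good}\ref{good: basic},\ref{good: out} and Proposition \ref{prop: main} for $\lambda$.

For (2), let $\seq{K_\xi:\xi<\lambda}$ be a $\lambda$-chain with union $K$. Take an approaching $\lambda$-chain $\seq{N_\xi:\xi<\lambda}$ with $H,K,\lambda\in N_0$, and let $N$ be its union. Then $H\setminus K\in N_0$, and $K\subseteq N$ by Fact \ref{fact: subset}. Each of the following holds for club many $\xi<\lambda$.
\begin{itemize}
\item $N_\xi\cap K=K_\xi$, by Fact \ref{fact: filtration}.
\item $H\setminus N_\xi$ is $\lambda$-good, by Observation \ref{obs: good}\ref{good: out}.
\item $(H\setminus K)\cap N_\xi\in\Psi^*$. Indeed, $(H\setminus K)\cap N$ has a $\Psi$-partition by part (1) applied to $H\setminus K$, so Fact \ref{fact: filtration} applies.
\end{itemize}
If $\xi$ satisfies all three, then
\[
H\setminus K_\xi=(H\setminus N_\xi)\cup\big((H\setminus K)\cap N_\xi\big)
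\]
is the disjoint union of a $\lambda$-good graph and a member of $\Psi^*$, so it is $\lambda$-good. Now Proposition \ref{prop: main}, applied to $H$ and $\seq{K_\xi:\xi<\lambda}$, gives $H\cap K\in\Psi^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: main}]
Assume the statement for all uncountable regular cardinals below $\kappa$. Let $C\subseteq\kappa$ be a club such that $G\setminus M_\alpha$ is $\kappa$-good for every $\alpha\in C$.

\begin{claim}\label{claim: step}
Let $H$ be either $G$, or $G\setminus M_\alpha$ for some $\alpha\in C$. Then $H\cap M_\beta\in\Psi^*$ for arbitrarily large $\beta\in C$.
\end{claim}
\begin{proof}
The graph $H$ is $\kappa$-good and belongs to $M$. For all large enough $\beta$ we have $H\in M_\beta$ and $H\setminus M_\beta=G\setminus M_\beta$. Let $C'$ be any non-empty terminal segment of $C$ consisting of such ordinals. It suffices to find one $\beta\in C'$ with $H\cap M_\beta\in\Psi^*$.

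\begin{case}
$\kappa=\aleph_1$.
\end{case}
Every $\beta\in C'$ works, by Observation \ref{obs: good}\ref{good: in}.

\begin{case}
$\kappa=\lambda^+$ for an uncountable regular $\lambda$.
\end{case}
By Lemma \ref{lem: IC}, there is a $\beta\in C'$ such that $M_\beta$ is the union of a $\lambda$-chain. Both $H$ and $H\setminus M_\beta=G\setminus M_\beta$ are $\lambda^+$-good. So $H\cap M_\beta\in\Psi^*$ by Lemma \ref{lem: transfer}(2).

\begin{case}
$\kappa$ is the successor of a singular cardinal or is weakly inaccessible.
\end{case}
We choose a $\beta\in C'$ of cofinality $\omega$ for which $|M_\beta|$ is singular. If $\kappa=\mu^+$, then any $\beta\in C'$ of cofinality $\omega$ above $\mu$ will do, since $\beta\subseteq M_\beta$. If $\kappa$ is weakly inaccessible, then the uncountable cardinals $\beta<\kappa$ with $|M_\gamma|<\beta$ for all $\gamma<\beta$ form a club, and they satisfy $|M_\beta|=\beta$. We take one that lies in $C'$ and has cofinality $\omega$.

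Let $\lambda<|M_\beta|$ be an infinite cardinal. Then $\lambda^{++}<|M_\beta|<\kappa$, so $H$ is $\lambda^{++}$-good and the proposition holds for $\lambda^+$. Let $N$ be the union of an approaching $\lambda^+$-chain whose first term contains $H$ and $\lambda^+$. Lemma \ref{lem: transfer}(1) gives $H\cap N\in\Psi^*$, so $H$ has a $\lambda$-extension family by Lemma \ref{lem: game}. Since $\cf(\beta)=\omega$, the model $M_\beta$ is the union of countably many of its elements. Hence $H\cap M_\beta\in\Psi^*$ by Lemma \ref{lem: singular}.
\end{proof}

By Claim \ref{claim: step} and because $C$ is closed, we can recursively choose a strictly increasing, continuous sequence $\seq{\alpha_\xi:\xi<\kappa}$ in $C$ such that the graphs
\[
G\cap M_{\alpha_0}\quad\text{and}\quad(G\setminus M_{\alpha_\xi})\cap M_{\alpha_{\xi+1}}\quad(\xi<\kappa)
\]
all belong to $\Psi^*$. They are pairwise disjoint and their union is $G\cap M$. Therefore $G\cap M\in\Psi^*$.
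\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
The ``only if'' part is contained in Observation \ref{obs: easy}. Suppose that $G$ is not $\kappa$-obstructed for any regular $\kappa\le|G|+\aleph_0$. By the same observation, it is not $\kappa$-obstructed for any regular $\kappa$ at all. Take an uncountable regular $\lambda\ge|G|$, and let $N$ be the union of an approaching $\lambda$-chain whose first term contains $G$ and $\lambda$. Then $G$ is $\lambda^+$-good and $G\subseteq N$. By Proposition \ref{prop: main} and Lemma \ref{lem: transfer}(1), $G=G\cap N\in\Psi^*$.
\end{proof}

\section{Stationary sets of exceptions}\label{sec: sharp}
Fix an uncountable regular cardinal $\kappa$ and a set $E\subseteq\kappa$. We call a class $\Phi$ \emph{weakly reflecting outside $E$} if it satisfies the definition of weak reflection with a single change: for chains of this particular length $\kappa$, we require $G\setminus M_\alpha\in\Phi$ only for $\alpha\in C\setminus E$. We show that this relaxation either changes nothing or makes the partition theorem false.

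\begin{theorem}\label{thm: sharp}
Consider the following statement.
\begin{itemize}
\item[$(*)$] For every stationary $T\subseteq E$ there is an uncountable regular $\lambda<\kappa$ such that $T\cap\lambda$ is stationary in $\lambda$.
\end{itemize}
If $(*)$ holds, then every class that is weakly reflecting outside $E$ is weakly reflecting. If $(*)$ fails, then there is a class $\Phi$, weakly reflecting outside $E$, containing a graph of size $\kappa$ that cannot be partitioned into countable members of $\Phi$.
\end{theorem}

If $\kappa=\nu^+$ and $E$ is stationary, then $(*)$ fails, as witnessed by $T=E\setminus\nu$.

\begin{proof}
Assume $(*)$ and let $\Phi$ be weakly reflecting outside $E$. Suppose that for some $\kappa$-chain $\seq{M_\alpha:\alpha<\kappa}$ and some $G\in\Phi\cap M_0$ the set $S:=\{\alpha<\kappa:G\setminus M_\alpha\notin\Phi\}$ is stationary. Take a club $C$ such that $S\cap C\subseteq E$, and $|M_\alpha|<\gamma$ whenever $\alpha<\gamma\in C$. By $(*)$, $S\cap C\cap\lambda$ is stationary in some uncountable regular $\lambda<\kappa$. Then $\lambda\in C$, so $\seq{M_\alpha:\alpha<\lambda}$ is a $\lambda$-chain. It violates the unchanged requirement on chains of length $\lambda$, a contradiction.

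Now let $T\subseteq E$ witness the failure of $(*)$. After intersecting $T$ with a club, we may assume that its elements are greater than $\omega$ and closed under ordinal addition. We identify each ordinal $\alpha$ with the edge $\{\alpha,\alpha+1\}$, so that sets of ordinals become graphs. This identification is definable, hence models respect it.

Call a non-empty $A\subseteq\kappa\setminus\omega$ with minimum $\beta$ \emph{thick} if
\begin{itemize}
\item $A$ has $|\beta|$ many elements in the interval $[\beta,\beta+|\beta|)$, where $+$ is ordinal addition, and
\item $\nu\setminus A$ is bounded in $\nu$ for every regular $\nu$ with $\beta<\nu\le\kappa$.
\end{itemize}
Let $\Phi$ consist of $\varnothing$ and of those non-empty $A\subseteq\kappa$ with $\min A\notin T$ that are countable or thick. Then $\kappa\setminus\omega\in\Phi$. Given any partition of $\kappa\setminus\omega$ into countable sets, Fact \ref{fact: filtration} provides a $\delta\in T$ such that $\delta\setminus\omega$ is a union of parts. The part containing $\delta$ has minimum $\delta$, so it is not in $\Phi$.

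It remains to check that $\Phi$ is weakly reflecting outside $E$. If $M$ is a countable model and $\varnothing\ne A\in\Phi\cap M$, then $A\cap M$ is countable and has the same minimum as $A$, so it is in $\Phi$. Next, let $\seq{M_\alpha:\alpha<\lambda}$ be a $\lambda$-chain and let $A\in\Phi\cap M_0$. If $|A|<\lambda$, then $A\setminus M_\alpha=\varnothing$ for all large $\alpha$. So we may assume that $A$ is thick and $\lambda\le\kappa$. Let $\beta:=\min A\in M_0$.

Suppose first that $\lambda\le\beta$, and let $\alpha<\lambda$. Then $|M_\alpha|<|\beta|$, so the minimum $\beta'$ of $A\setminus M_\alpha$ has the form $\beta+\rho$ with $0<\rho<|\beta|$. Thus $\beta'$ is not closed under addition, and hence $\beta'\notin T$. Moreover, $|\beta'|=|\beta|$ and $\beta'+|\beta'|=\beta+|\beta|$. Since fewer than $|\beta|$ elements were removed, $A\setminus M_\alpha$ is thick. Therefore $A\setminus M_\alpha\in\Phi$.

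Suppose finally that $\beta<\lambda$. For club many $\alpha<\lambda$ we have $M_\alpha\cap\lambda=\alpha$ and $[\alpha,\lambda)\subseteq A$. For such an $\alpha$ we get $(A\setminus M_\alpha)\cap\lambda=[\alpha,\lambda)$. Together with $|M_\alpha|<\lambda$, this shows that $A\setminus M_\alpha$ is thick with minimum $\alpha$. So it belongs to $\Phi$ unless $\alpha\in T$. This suffices, since $T\cap\lambda$ is non-stationary in $\lambda$ if $\lambda<\kappa$, and $T\subseteq E$ takes care of $\lambda=\kappa$.
\end{proof}

In the proof of Lemma \ref{lem: transfer}(2), one approaching chain has to serve two graphs at once. We do not know whether this can be avoided.

\begin{question}
Does Theorem \ref{thm: main} remain true if, instead of \ref{main: out}, we assume only that for every $G\in\Phi$, every uncountable regular $\kappa$ and every set $x$ there is \emph{some} $\kappa$-chain $\seq{M_\alpha:\alpha<\kappa}$ with $G,x\in M_0$ and $G\setminus M_\alpha\in\Phi$ for all $\alpha<\kappa$?
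\end{question}

\end{document}
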